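# Contractive solutions of the operator Riccati equation: a proof by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostrykin, Makarov and Motovilov classified the contractive solutions of $A_1X-XA_0-XVX+V^*=0$, assuming that one of them has a spectral subspace as its graph. We give a one-page proof based on a reflection identity for the graphs of two contractions. The proof shows that the surjectivity half of the classification needs no spectral hypothesis. We also show by a $3\times3$ example that the uniqueness condition stated with the original theorem is not necessary, and we prove the correct criterion.

## 1. The theorem and its history

Let $H=H_0\oplus H_1$ be a Hilbert space and let

$$
B=\begin{pmatrix}A_0&V\\ V^*&A_1\end{pmatrix}
$$

be a bounded self-adjoint operator on $H$. Let $\mathcal S$ be the set of operators $X:H_0\to H_1$ with $\|X\|\le1$ that solve

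$$
A_1X-XA_0-XVX+V^*=0. \tag{1}
$$

Write $G_X=\{x\oplus Xx\}$ for the graph of $X$. Call a solution $X$ *spectral* if $G_X=\operatorname{Ran}E_B(\Delta)$ for some Borel set $\Delta\subset\mathbb R$, where $E_B$ is the spectral measure of $B$.

Fix $X\in\mathcal S$ and put

$$
D=\operatorname{Ker}(I-X^*X)\cap\operatorname{Ker}(XVX-V^*).
$$

Let $\mathcal R$ be the set of closed subspaces $L\subset D$ that reduce both $A_0$ and $VX$. For $Y\in\mathcal S$ and $L\in\mathcal R$ define

$$
T(Y)=\operatorname{Ker}(I+Y^*X),\qquad X_L=X(I-2P_L),
$$

where $P_L$ is the orthogonal projection onto $L$. Thus $X_L$ is the contraction equal to $-X$ on $L$ and to $X$ on $H_0\ominus L$.

**Theorem 1.** *Let $X\in\mathcal S$.*

**(a)** *$T$ maps $\mathcal S$ onto $\mathcal R$. For each $L\in\mathcal R$ we have $X_L\in\mathcal S$ and $T(X_L)=L$.*

**(b)** *If $X$ is spectral, then $T:\mathcal S\to\mathcal R$ is a bijection. Hence $\mathcal S=\{X_L:L\in\mathcal R\}$.*

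**(c)** *If $X$ is spectral, then $\mathcal S=\{X\}$ if and only if the subspace*

$$
D_\infty=\{x\in D:\ wx\in D\text{ for every finite product }w\text{ of factors }A_0\text{ and }VX\}
$$

*is zero. In particular, $D=\{0\}$ implies $\mathcal S=\{X\}$.*

### Previous results

Adamyan, Langer and Tretter [1] proved that a strictly contractive spectral solution, with $\Delta$ closed, is the only contractive solution (see [3, Remark 6.5]).

Kostrykin, Makarov and Motovilov [3, Theorem 6.2] proved the classification (b) for separable $H$, and deduced that $D=\{0\}$ implies uniqueness. Their sequel [4] quotes the classification without a new proof. Their argument is the only earlier proof I know. All references to [3] are to its arXiv version.

Theorem 6.2 of [3] also asserts that uniqueness implies $D=\{0\}$. **That implication is false**, as Section 3 shows. Theorem 1 contains every other assertion of that theorem, and (c) replaces the false one.

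### What is new

The main contribution is a simpler proof. The argument in [3] has the following stages.

1. A structure lemma for contractions with commuting graph projections gives $Y=-X$ on $L=T(Y)$ and $\operatorname{Ker}(X-Y)=L^\perp$.
2. Comparing the Riccati equations for $X$ and $Y$ shows that $L^\perp$ is invariant under $A_0+VX$.
3. Self-adjointness of $(A_0+X^*V^*)(I+X^*X)$ transfers this invariance to $L$.
4. The last two stages are repeated for $Y$, and a further substitution gives $L\subset D$.
5. For the converse, the equation is checked separately on $L$ and $L^\perp$, and the structure lemma is applied again.

We work instead with the subspaces $G_X\cap G_Y^\perp$ and $G_Y\cap G_X^\perp$. They are automatically $B$-invariant, and they are mirror images of each other. The conditions defining $\mathcal R$ express exactly this situation. So stages 2–4 disappear, and stages 1 and 5 come down to the reflection identity and one orthogonal decomposition. Equation (1) is used only in the form "the graph is invariant".

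Part (a) without a spectral hypothesis, the criterion (c), and the counterexample are also new as far as I know. For completeness, Section 4 gives short direct proofs of the other principal results of [3]. It is not needed for Theorem 1.

Some ingredients are old. The equality case of the contraction inequality is standard and also opens the proof of [3, Lemma 6.1]. Conjugation by $J=I\oplus(-I)$ is a standard device for block matrices; see, for example, [5, Section 2]. That $\{x\oplus Xx:x\in L\}$ is invariant under both $B$ and its diagonal part is noted in [3, Remark 6.3], after the theorem has been proved. Here that observation is turned into an equivalence and used to prove the theorem.

## 2. Proof of Theorem 1

"Invariant" means $B$-invariant unless another operator is named. Since $B$ is self-adjoint, closed invariant subspaces are preserved by orthogonal complements, as well as by intersections and orthogonal sums. For any bounded $Y:H_0\to H_1$,

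$$
G_Y^\perp=\{(-Y^*y)\oplus y:y\in H_1\},\qquad
B(x\oplus Yx)=(A_0+VY)x\oplus(V^*+A_1Y)x .
$$

The second formula shows that $Y$ solves (1) if and only if $G_Y$ is invariant. Put

$$
\Gamma x=x\oplus Xx,\qquad
J=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
W=\begin{pmatrix}0&V\\V^*&0\end{pmatrix}.
$$

### Step 1. The reflection identity

*For any two contractions $X,Y:H_0\to H_1$,*

$$
J(G_X\cap G_Y^\perp)=G_Y\cap G_X^\perp. \tag{2}
$$

Let $x\oplus y\in G_X\cap G_Y^\perp$. Then $y=Xx$ and $x=-Y^*y$, so $\|x\|\le\|y\|\le\|x\|$. A contraction $C$ with $\|Cu\|=\|u\|$ satisfies $C^*Cu=u$, because $I-C^*C\ge0$. Applying this to $X$ and to $Y^*$ gives $x=X^*y$ and $y=-Yx$. That is, $x\oplus(-y)\in G_X^\perp\cap G_Y$. Exchanging $X$ and $Y$ and using $J^2=I$ gives the reverse inclusion.

### Step 2. The meaning of $\mathcal R$

*Let $L\subset H_0$ be a closed subspace and let $M=\Gamma L$. Then*

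$$
L\in\mathcal R\iff M\text{ and }JM\text{ are invariant, and }JM\perp G_X. \tag{3}
$$

The formulas

$$
\langle J\Gamma x,\Gamma z\rangle=\langle(I-X^*X)x,z\rangle,\qquad
B\Gamma x=\Gamma(A_0+VX)x,\qquad
W\Gamma x=VXx\oplus V^*x
$$

give, respectively,

$$
\begin{aligned}
JM\perp G_X&\iff L\subset\operatorname{Ker}(I-X^*X),\\
BM\subset M&\iff (A_0+VX)L\subset L,\\
WM\subset M&\iff VXL\subset L\ \text{ and }\ L\subset\operatorname{Ker}(XVX-V^*).
\end{aligned}
$$

Since $JBJ=B-2W$, the three conditions on the left are together equivalent to the right side of (3). The three on the right say that $L\subset D$ and that $L$ is invariant under $A_0$ and $VX$. Such an $L$ automatically reduces both operators, because $A_0=A_0^*$ and

$$
(VX)^*x=X^*V^*x=X^*X(VXx)=VXx\qquad(x\in L). \tag{4}
$$

This proves (3).

### Step 3. The classification

For any contraction $Y$ we have $\langle\Gamma x,z\oplus Yz\rangle=\langle(I+Y^*X)x,z\rangle$. Hence

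$$
\Gamma\operatorname{Ker}(I+Y^*X)=G_X\cap G_Y^\perp. \tag{5}
$$

*$T$ maps $\mathcal S$ into $\mathcal R$.* Let $Y\in\mathcal S$ and $M=\Gamma T(Y)$. By (5) and (2), $M=G_X\cap G_Y^\perp$ and $JM=G_Y\cap G_X^\perp$. Both are invariant, and $JM\perp G_X$. So $T(Y)\in\mathcal R$ by (3).

*$T$ is onto.* Let $L\in\mathcal R$ and $M=\Gamma L$. For $x\in L$ and $z\in H_0$ we have $\langle\Gamma x,\Gamma z\rangle=2\langle x,z\rangle$. Hence $G_X\ominus M=\Gamma(H_0\ominus L)$, and

$$
G_{X_L}=(G_X\ominus M)\oplus JM.
$$

By (3) this is an orthogonal sum of invariant subspaces, so $X_L\in\mathcal S$. Since $JM\perp G_X$, we also get $G_X\cap G_{X_L}^\perp=M$. By (5), $T(X_L)=L$. This proves (a).

*$T$ is injective if $X$ is spectral.* Let $Y\in\mathcal S$ and $M=\Gamma T(Y)$. The orthogonal projection onto $G_Y$ commutes with $B$, hence with the spectral projection onto $G_X$. Therefore $G_X\cap G_Y=G_X\ominus M$, and by (2)

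$$
G_Y=(G_Y\cap G_X)\oplus(G_Y\cap G_X^\perp)=(G_X\ominus M)\oplus JM .
$$

So $T(Y)$ determines $Y$. This proves (b).

Finally, $D_\infty$ is the largest closed subspace of $D$ invariant under $A_0$ and $VX$. By (4) it is the largest member of $\mathcal R$. Since $\{0\}\in\mathcal R$, part (c) follows from (b). ∎

**Remarks.** The spectral hypothesis cannot be dropped from (b). If $B=0$ and $X=0$, every contraction is a solution, while $\mathcal R$ contains only $\{0\}$.

By (4), $D_\infty\subset\operatorname{Ker}(I-X^*X)\cap\operatorname{Ker}\operatorname{Im}(VX)$. So a spectral $X\in\mathcal S$ is the only contractive solution whenever this intersection is zero. This holds in particular when $\|Xx\|<\|x\|$ for all $x\neq0$, and it recovers [3, Corollary 6.4].

## 3. Uniqueness does not imply $D=\{0\}$

Take $H_0=\mathbb C^2$, $H_1=\mathbb C$, and

$$
A_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad A_1=0,\quad V=\begin{pmatrix}0\\1\end{pmatrix},
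\qquad\text{so that}\qquad
B=\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix}.
$$

For a row vector $(a,b)\in\mathbb C^2$, equation (1) reads

$$
b(1+a)=0,\qquad a+b^2=1.
$$

Its solutions are $(1,0)$ and $(-1,\pm\sqrt2)$. The last two have norm $\sqrt3$, so $X=(1,0)$ is the only contractive solution.

The kernel of $B$ is spanned by $(1,0,-1)$. Hence

$$
G_X=\{(s,t,s):s,t\in\mathbb C\}=(\operatorname{Ker}B)^\perp=\operatorname{Ran}E_B(\mathbb R\setminus\{0\}),
$$

and $X$ is spectral. However,

$$
I-X^*X=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad XVX-V^*=(0,-1),
$$

so $D=\mathbb Ce_1\neq\{0\}$. This contradicts the "only if" in the last sentence of [3, Theorem 6.2]. It agrees with Theorem 1(c), since $A_0e_1=e_2\notin D$ gives $D_\infty=\{0\}$.

## 4. The other principal results of [3]

### Unbounded solutions

A closed densely defined operator $X$ from $H_0$ to $H_1$ is a *weak solution* of (1) if

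$$
\langle A_1y,Xx\rangle-\langle X^*y,A_0x\rangle-\langle X^*y,VXx\rangle+\langle Vy,x\rangle=0 \tag{6}
$$

for all $x\in\operatorname{Dom}X$ and $y\in\operatorname{Dom}X^*$. Let $P$ and $Q_X$ be the orthogonal projections onto $H_0$ and $G_X$.

The next statement is [3, Theorem 4.4 and Corollary 4.5]. The proof there uses the canonical form of a pair of projections, which is not needed.

**Proposition 2.** *A closed subspace $G\subset H$ is the graph of a weak solution $X$ if and only if it is invariant and $G\cap H_1=G^\perp\cap H_0=\{0\}$. In that case*

$$
\|P-Q_X\|=\frac{\|X\|}{\sqrt{1+\|X\|^2}},
$$

*where the right side means $1$ if $X$ is unbounded. Consequently, a closed invariant subspace with orthogonal projection $Q$ is the graph of a bounded solution if and only if $\|P-Q\|<1$.*

*Proof.* The subspace $G$ is the graph of a closed operator $X$ exactly when $G\cap H_1=\{0\}$. The domain $PG$ is dense exactly when $H_0\cap G^\perp=\{0\}$. In that case, by the definition of the adjoint,

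$$
G^\perp=\{(-X^*y)\oplus y:y\in\operatorname{Dom}X^*\}.
$$

The left side of (6) equals $\langle(-X^*y)\oplus y,\,B(x\oplus Xx)\rangle$. So (6) says precisely that $BG\subset G$.

In the identity $P-Q=P(I-Q)-(I-P)Q$, the two terms act on orthogonal subspaces and have orthogonal ranges. Thus $\|P-Q\|$ is the larger of their norms. For $Q=Q_X$,

$$
\|(I-P)Q\|=\sup_{0\ne x\in\operatorname{Dom}X}\frac{\|Xx\|}{\sqrt{\|x\|^2+\|Xx\|^2}}=\frac{\|X\|}{\sqrt{1+\|X\|^2}}.
$$

The norm $\|P(I-Q)\|$ is given by the same expression with $X^*$ in place of $X$, and so has the same value. The last assertion follows, because a nonzero vector in $G\cap H_1$ or in $G^\perp\cap H_0$ forces $\|P-Q\|=1$. ∎

### Isolated solutions

The next statement is [3, Theorem 5.3], where it is deduced from a theorem of Douglas and Pearcy [2]. We prove it directly. The device of moving an invariant subspace by $I+tC$, with $C$ in the commutant, is classical in this setting; compare [2].

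**Theorem 3.** *Let $H$ be separable. A spectral weak solution is isolated among all weak solutions in the metric $\|Q_X-Q_Y\|$. A bounded solution is spectral if and only if it is isolated among bounded solutions in the operator norm.*

*Proof.* Let $X$ be spectral and let $Y\ne X$ be a weak solution. Then $Q_Y$ commutes with $B$, hence with $Q_X$. Distinct commuting orthogonal projections are at distance $1$, so $X$ is isolated.

For bounded $Y$, put $\Gamma_Yx=x\oplus Yx$. The projection $Q_Y=\Gamma_Y(I+Y^*Y)^{-1}\Gamma_Y^*$ is norm continuous in $Y$. So a bounded spectral solution is also isolated in the operator norm.

Conversely, let $X$ be a bounded solution that is not spectral. Write $\mu_f=\langle E_B(\cdot)f,f\rangle$, and choose dense sequences $(f_i)$ in $G_X$ and $(g_j)$ in $G_X^\perp$.

Suppose that $\mu_{f_i}$ and $\mu_{g_j}$ are mutually singular for all $i,j$. Choose Borel sets $\Delta_{ij}$ that carry $\mu_{f_i}$ and are null for $\mu_{g_j}$, and put $\Delta=\bigcup_i\bigcap_j\Delta_{ij}$. Then $E_B(\Delta)$ fixes every $f_i$ and annihilates every $g_j$. Hence $E_B(\Delta)=Q_X$, a contradiction.

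So there are $f\in G_X$, $g\in G_X^\perp$ and a nonzero positive measure $\nu$ with $\nu\le\mu_f$ and $\nu\le\mu_g$. Replacing $f$ by $(d\nu/d\mu_f)^{1/2}(B)f$, and $g$ likewise, we may assume $\mu_f=\mu_g=\nu$. Then the map $\varphi(B)f\mapsto\varphi(B)g$, for bounded Borel $\varphi$, is isometric. Extend it by continuity to the cyclic subspace of $f$, and by zero to the orthogonal complement. This gives a bounded operator $C$ with $CB=BC$ and $Cf=g\ne0$.

Write $C(x\oplus Xx)=C_0x\oplus C_1x$. For small $t\neq0$, the invariant subspace $(I+tC)G_X$ is the graph of

$$
X_t=(X+tC_1)(I+tC_0)^{-1}.
$$

Thus $X_t$ solves (1), and $X_t\to X$ in norm as $t\to0$. The graph of $X_t$ contains $f+tg\notin G_X$, so $X_t\ne X$. Hence $X$ is not isolated. ∎
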